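\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{corollaryL}[theoremL]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hc}{\widehat{\mathbb H}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\tM}{\widetilde M}
\newcommand{\II}{\mathrm{II}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
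\DeclareMathOperator{\OO}{O}

\title{Volume of convex cocompact representations into $\PO(p,q+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the volume of $\HH^{p,q}$-convex cocompact representations of
fundamental groups of closed aspherical $p$-manifolds. For maximal
representations into $\SO_0(2,q+1)$ and every $q\geq2$, we bound the volume of
the convex core by an explicit multiple of the genus. In no other signature is
this volume always bounded. For $p\geq4$, we prove that a bound on the total
volume leaves only finitely many groups and a relatively compact set of
representations. This answers a question of Mazzoli and Viaggi.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The volume of a closed hyperbolic manifold behaves in three ways, according to
the dimension. For a surface, it is fixed by the genus. In dimension $3$,
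infinitely many manifolds can have volume below a given bound. In dimension at
least $4$ only finitely many can, by a theorem of Wang \cite{Wan72}. We ask what
remains of this picture in higher-rank Teichm\"uller theory.

Let $p\geq2$ and $q\geq1$, and let $\Gamma$ be the fundamental group of a closed
aspherical $p$-manifold. The $\HH^{p,q}$-convex cocompact representations of
$\Gamma$ into $\PO(p,q+1)$, introduced by Danciger--Gu\'eritaud--Kassel
\cite{DGK18}, form a union of connected components of the space of
representations (Beyrer--Kassel \cite{BK25}). For $p=2$ they include the maximal
representations of \cite{BIW10}. Such a representation $\rho$ preserves three
nested subsets $\tM\subset C\subset\Omega$ of $\HH^{p,q}$: a complete maximal
$p$-submanifold, the convex hull of the limit set, and the maximal convex domain
of discontinuity. We write $M_\rho=\tM/\Gamma$. Two volumes have been studied:
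\[\Vol(\rho)=\Vol(C/\Gamma)\qquad\text{and}\qquad\vol_\rho=\Vol(\Omega/\Gamma).\]
We call the first one the \emph{volume} of $\rho$, as in \cite{Lem26}. The second
one, considered in \cite{MV26}, will be called the \emph{total volume}.

For maximal representations into $\SO_0(2,2)$, the volume is unbounded
(Bonsante--Seppi--Tamburelli \cite{BST17}). Lemistre \cite{Lem26} found that in
$\SO_0(2,3)$ it is at most a constant times the genus. His proof is an analysis
of the maximal surface which relies on its normal bundle having rank two. We
treat every $q\geq2$, by a different method. Let $|\Sph^k|$ be the volume of the
unit $k$-sphere and $\Sigma_g$ the closed oriented surface of genus $g\geq2$.

\begin{theoremL}\label{thm:bound}
For every $q\geq2$ and every maximal representation $\rho$ of $\pi_1(\Sigma_g)$
into $\SO_0(2,q+1)$, we have
\[\Vol(\rho)\leq(g-1)\,|\Sph^{q+2}|.\]
\end{theoremL}

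Behind this inequality is an identity. The convex core has intrinsic volumes
$V_k(\rho)$ (Definition \ref{def:Vk}), the last of which is
$V_{q+2}(\rho)=\Vol(\rho)$.

\begin{theoremL}\label{thm:GB}
Let $\rho$ be as in Theorem \ref{thm:bound}, with limit set spanning
$\R^{2,q+1}$. Then $V_k(\rho)\geq0$ for $k\geq2$, and
\[\sum_{\substack{2\leq k\leq q+2\\ k\text{ even}}}\frac{V_k(\rho)}{|\Sph^k|}=g-1.\]
\end{theoremL}

Theorem \ref{thm:bound} has no analogue in higher dimension.

\begin{theoremL}\label{thm:unbounded}
For all $p\geq3$ and $q\geq1$, there exist a closed hyperbolic $p$-manifold and a
path $(\rho_\tau)_{\tau\geq0}$ of $\HH^{p,q}$-convex cocompact representations of
its fundamental group such that $\Vol(\rho_\tau)\to\infty$.
\end{theoremL}

The proof of Theorem \ref{thm:bound} only uses convex cocompactness. With
\cite{BST17}, this settles the question of boundedness in all signatures:
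\emph{the volume is bounded on the convex cocompact representations of every
$\Gamma$ if, and only if, $p=2$ and $q\geq2$.}

In higher dimension, one may instead hope that a volume bound controls the
representation. Mazzoli and Viaggi proved finiteness and compactness results
under a bound on the diameter. They asked whether, for $p\geq4$, Wang's theorem
holds under a bound on the total volume alone \cite[after Theorem 5]{MV26}. Our
second main result shows that it does.

\begin{theoremL}\label{thm:diameter}
For all $p\geq4$ and $v>0$, there exists $D=D(p,v)$ with the following property.
For every $q\geq1$, every $\Gamma$ as above and every $\HH^{p,q}$-convex
cocompact representation $\rho$ of $\Gamma$, if $\Vol(M_\rho)\leq v$, then the
diameter of $M_\rho$ is at most $D$.
\end{theoremL}

\begin{corollaryL}\label{cor:Wang}
Fix $p\geq4$, $q\geq1$ and $v>0$. Consider all the pairs $(\Gamma,\rho)$ as above
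with $\vol_\rho\leq v$.
\begin{enumerate}
\item The groups $\Gamma$ fall into finitely many isomorphism classes, and the
manifolds $M_\rho$ into finitely many diffeomorphism classes. If $p\geq5$, the
closed aspherical manifolds with these fundamental groups fall into finitely many
homeomorphism classes.
\item For each $\Gamma$, the representations $\rho$ form a relatively compact
subset of the space of convex cocompact representations, modulo conjugation and
automorphisms of $\Gamma$.
\end{enumerate}
\end{corollaryL}

The hypothesis $p\geq4$ is necessary, as Fuchsian representations show. For $p=4$
we control the groups and the manifolds $M_\rho$, but we do not claim that other
aspherical manifolds with the same groups are finite in number. We do not discuss
the optimal constant in Theorem \ref{thm:bound}, and $D(p,v)$ is not made
explicit.

\textbf{Strategy of the proofs.}
Theorem \ref{thm:GB} belongs to the family of Gauss--Bonnet formulas of
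Allendoerfer--Weil \cite{AW43} and Chern \cite{Che63}; pseudo-Riemannian
curvature measures are developed in general by Bernig--Faifman--Solanes
\cite{BFS22}. What is new is the sign of the terms. We approximate $C$ by ideal
polytopes. Because $p=2$, each face of dimension at least $2$ has a definite
normal space, so it contributes as it would in a sphere. This gives Theorem
\ref{thm:bound} for even $q$. For odd $q$ the volume does not appear in the
formula, and we bound it by the area of the boundary.

Theorem \ref{thm:unbounded} uses bending \cite{JM87} along orthogonal
hypersurfaces; see \cite{BK25} and \cite{MST23} for other bending constructions
in this setting.

Theorem \ref{thm:diameter} is modelled on Gromov's bound for negatively curved
manifolds \cite{Gro78}. See also Cooper--Long--Tillmann \cite{CLT15} for strictly
convex projective manifolds, and Gelander \cite{Gel04} for the use of nerves of
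thick parts. We have no sign for the curvature of $M_\rho$, hence no description
of its thin parts as tubes. We show instead that $\tM$ is an equivariant
Lipschitz retract of the symmetric space, with constants depending only on $p$.
Together with Alexander duality, this is enough to bound the depth of the thin
parts.

\textbf{Organisation.}
Section \ref{sec:prelim} collects the results that we quote. Theorems
\ref{thm:bound} and \ref{thm:GB} are proved in Section \ref{sec:upper}, Theorem
\ref{thm:unbounded} in Section \ref{sec:unbounded}, and Theorem
\ref{thm:diameter} and its corollary in Section \ref{sec:finite}. These three
sections are independent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex cocompact representations}

We work in the double cover $\Hc=\{x\in\R^{p,q+1}\mid\scal xx=-1\}$ of
$\HH^{p,q}$. A vector is \emph{timelike} if its square is negative. A
\emph{splitting} is an orthogonal decomposition $\R^{p,q+1}=E\oplus F$ with $E$
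positive definite and $F$ negative definite. Changing the sign of the form on $F$
gives a Euclidean norm $\|\cdot\|_F$.

A \emph{negative sphere} is a cone $\Lambda$ of non-zero isotropic vectors, whose
set of rays is homeomorphic to $\Sph^{p-1}$, and such that $\scal z{z'}<0$
whenever $z,z'\in\Lambda$ lie on different rays. The next lemma is standard, and
also holds for $q=0$.

\begin{lemma}\label{lem:dual}
Let $\Lambda$ be a negative sphere and $E\oplus F$ a splitting. Each unit vector
$u\in E$ determines a unique unit vector $\phi(u)\in F$ with
$u+\phi(u)\in\Lambda$. A non-zero vector $h$ such that $\scal hz\leq0$ for all
$z\in\Lambda$ is timelike or belongs to $\Lambda$.
\end{lemma}

\begin{proof}
Two isotropic vectors with the same $E$-component have non-negative product. So
the rays of $\Lambda$ project injectively to the unit sphere of $E$, and
surjectively by invariance of domain. If $h_E=0$, then $h$ is timelike.
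Otherwise, take $u=h_E/\|h_E\|$. We get
$0\geq\scal h{u+\phi(u)}\geq\|h_E\|-\|h_F\|$, and $\|h_E\|=\|h_F\|$ forces
$h=\|h_E\|(u+\phi(u))$.
\end{proof}

\begin{fact}\label{fact:cc}
Let $\rho$ be an $\HH^{p,q}$-convex cocompact representation of the fundamental
group $\Gamma$ of a closed aspherical $p$-manifold.
\begin{enumerate}
\item \emph{(\cite{DGK18,BK25})} The group $\Gamma$ is Gromov hyperbolic, and
$\rho$ lifts to $\OO(p,q+1)$ so as to preserve a negative sphere $\Lambda$. Its
rays are identified with $\partial\Gamma$ by an equivariant homeomorphism which
respects attracting fixed points. Let $\cK$ be the convex cone spanned by
$\Lambda$ and
\[C=\cK\cap\Hc,\qquad
\Omega=\{x\in\Hc\mid\scal xz<0\text{ for all }z\in\Lambda\}.\]
Then $\Gamma$ acts freely and properly discontinuously on $\Omega$, and
cocompactly on $C\subset\Omega$.
\item \emph{(\cite{CTT19,SST23}, \cite[Theorem 1]{MV26})} $\Gamma$ preserves a
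complete maximal spacelike $p$-submanifold $\tM\subset C$, diffeomorphic to
$\R^p$. It meets each negative definite subspace of dimension $q+1$ transversely
and in exactly one point. Its Riemannian distance satisfies
$\cosh d(x,y)\leq-\scal xy$.
\item \emph{(\cite{MT25})} Its second fundamental form satisfies
$\|\II\|^2\leq p(p-1)$.
\item \emph{(\cite[Proposition 2]{MV26})} We have
$\vol_\rho\geq\mu\Vol(M_\rho)$, where $\mu>0$ depends only on $p$ and $q$.
\end{enumerate}
\end{fact}

By Lemma \ref{lem:dual}, $\Omega$ meets each ray of an open convex cone exactly
once, so it is contractible. Moreover, a supporting hyperplane of $\cK$ at a
point of $C$ has a timelike normal, since no point of $C$ is orthogonal to a
vector of $\Lambda$.

\subsection{Normal cycles}\label{sub:normal}

We use the following facts (see \cite{Zah86} and \cite[Sections 2 and
3.1]{Fu14}). Let $A$ be a convex body in an oriented affine space of dimension
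$m$. The pairs formed by a point of $\partial A$ and the direction of an outward
supporting covector at that point form a closed oriented Lipschitz submanifold
$N(A)$ of the cosphere bundle, of dimension $m-1$. We view it as a current. It
projects to the current $\partial A$, and it is natural under projective maps. If
$A_j\to A$ in the Hausdorff topology, then $N(A_j)\to N(A)$ weakly, and the
supports of the $N(A_j)$ accumulate only on that of $N(A)$. If $A$ is a polytope,
then $N(A)$ is the sum, over its proper faces, of the product of the face with
its set of outward conormal directions.

\section{Upper bound on the volume}\label{sec:upper}

In this section $p=2$, $q\geq2$, $m=q+2$ and $\Gamma=\pi_1(\Sigma_g)$. If
$\Lambda$ does not span $\R^{2,q+1}$, then $\Vol(\rho)=0$; we assume that it
does. Both sides of each formula to be proved are multiplicative under finite
covers, so we may also assume that $\Gamma$ preserves the orientation of
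$\R^{2,q+1}$. We shall use the classical identity
\begin{equation}\label{eq:beta}
\int_0^{\pi/2}\cos^kt\,\sin^lt\,dt=\frac{|\Sph^{k+l+1}|}{|\Sph^k|\,|\Sph^l|}.
\end{equation}

\subsection{Intrinsic volumes}

Fix a point $e\in\tM$. Radial projection identifies $\Omega$ with an open subset
of the affine chart $\{\scal xe=-1\}$, and $\cK$ meets this chart in a convex
body $\bar C$. Let
\[U=\{(x,\nu)\in\Omega\times\Hc\mid\scal x\nu=0\}.\]
The map $\nu\mapsto-\scal\nu\cdot$ identifies $U$ with an open subset of the
cosphere bundle of $\Omega$. All the conormals of $\bar C$ at points of $C$ lie
in $U$. Hence the restriction of $N(\bar C)$ to $U$, denoted by $N(C)$, is a
$\Gamma$-invariant cycle with compact quotient.

The volume form of $\Hc$ is $\omega=\frac1{m!}\det(x,dx,\dots,dx)$. Define
$\Gamma$-invariant $(m-1)$-forms $\kappa_0,\dots,\kappa_{m-1}$ on $U$ by
\[\frac1{(m-1)!}\det(x,\nu,a\,dx+b\,d\nu,\dots,a\,dx+b\,d\nu)
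=\sum_k a^kb^{m-1-k}\kappa_k.\]
Let $\Pi:\R\times U\to\Hc$ be given by
$\Pi(t,x,\nu)=\pi_t(x,\nu)=\cos t\,x+\sin t\,\nu$. Then
\begin{equation}\label{eq:jacobian}
\iota_{\partial_t}\Pi^*\omega=\sum_k\cos^kt\,\sin^{m-1-k}t\;\kappa_k.
\end{equation}

\begin{definition}\label{def:Vk}
For $k<m$, let $\mu_k$ be the signed measure on $U$ given by
\[\int f\,d\mu_k=\frac1{|\Sph^{m-1-k}|}\int_{N(C)}f\kappa_k.\]
We set $V_k(\rho)=\mu_k(U/\Gamma)$, and $V_m(\rho)=\Vol(\rho)$.
\end{definition}

Choose an increasing sequence of finite sets of rays of $\Lambda$, each spanning
$\R^{2,q+1}$, with dense union. Let $P_j$ be the polyhedral cones that they span.
In the affine chart, they are polytopes converging to $\bar C$. The dimension of
a face always means its dimension in this chart.

\begin{lemma}\label{lem:faces}
The span of an edge of $P_j$ has signature $(1,1)$. The span of a face of
dimension at least $2$ has a negative definite orthogonal.
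\end{lemma}

\begin{proof}
The Gram matrix of two or three vectors of $\Lambda$ on distinct rays has zero
diagonal and negative entries elsewhere. Its signature is therefore $(1,1)$ or
$(2,1)$. The orthogonal of a subspace of signature $(2,1)$ in $\R^{2,q+1}$ is
negative definite.
\end{proof}

\begin{proposition}\label{prop:positive}
We have $\mu_0=0$, and $\mu_k\geq0$ for $k\geq2$.
\end{proposition}

\begin{proof}
By weak convergence, it suffices to prove the same statements for the restriction
of $N(P_j)$ to $U$. On the piece associated with a face $G$ of dimension $k$, the
point $x$ moves in $G$ and $\nu$ moves independently in $G^\perp$. Thus
$\kappa_k$ is the only one of our forms that can be non-zero on this piece. The
vertices of $P_j$ are not in $\Omega$, which gives $\mu_0=0$.

Let $k\geq2$. The piece is oriented so that $(t,x,\xi)\mapsto x+t\xi^\sharp$
preserves the orientation for small $t>0$, where $\xi^\sharp$ is the vector dual
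to the conormal $\xi$ for a Euclidean metric on the chart. This only involves the
scalar product induced on $T_x\Hc/T_xG$, and the sign of the Jacobian is the same
for all scalar products, since they form a convex set. By Lemma \ref{lem:faces},
the form $-\scal\cdot\cdot$ on $G^\perp\cong T_x\Hc/T_xG$ is one of them. So
$\Pi$ preserves the orientation for small $t>0$, and \eqref{eq:jacobian} shows
that $\kappa_k$ is positive on the piece.
\end{proof}

\subsection{The Gauss--Bonnet formula}

Let $\Phi=\int_0^\pi\iota_{\partial_t}\Pi^*\omega\,dt$. By \eqref{eq:beta} and
\eqref{eq:jacobian},
\begin{equation}\label{eq:Phi}
\Phi=2|\Sph^m|\sum_{k\text{ even}}\frac{\kappa_k}{|\Sph^k|\,|\Sph^{m-1-k}|}.
\end{equation}
The homotopy formula gives $d\Phi=\pi_\pi^*\omega-\pi_0^*\omega$. Since
$\pi_\pi=-\pi_0$, we obtain
\begin{equation}\label{eq:dPhi}
d\Phi=-2\pi_0^*\omega\ \text{ if $m$ is even},\qquad
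d\Phi=0\ \text{ if $m$ is odd}.
\end{equation}
Let $N(\tM)\subset U$ be the unit normal bundle of the surface $\tM$. On it,
$\kappa_2$ is the product of the area element of $\tM$ with the volume element of
the fibre. We orient $N(\tM)$ by $\kappa_2$.

\begin{lemma}\label{lem:Weyl}
We have $\int_{N(\tM)/\Gamma}\Phi=2|\Sph^m|(g-1)$.
\end{lemma}

\begin{proof}
Let $A_\nu$ be the shape operator in the direction $\nu$. On $N(\tM)$, we have
$\kappa_0=(\det A_\nu)\kappa_2$, and $\kappa_k=0$ for $k>2$. The average of the
quadratic form $\nu\mapsto\det A_\nu$ on the fibre is
$\frac1q\sum_i\det A_{\nu_i}$, where $(\nu_i)$ is an orthonormal normal frame.
As $|\Sph^{q+1}|=\frac{2\pi}q|\Sph^{q-1}|$, formula \eqref{eq:Phi} gives
\[\int_{N(\tM)/\Gamma}\Phi
=\frac{2|\Sph^m|}{4\pi}\int_{M_\rho}\Big(1+\sum_i\det A_{\nu_i}\Big).\]
By the Gauss equation, the integrand is the opposite of the curvature of
$M_\rho$. Its integral is $4\pi(g-1)$.
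\end{proof}

\begin{lemma}\label{lem:homologous}
There exist $\lambda\in\{\pm1\}$ and a compactly supported current $W$ in
$U/\Gamma$ such that $\partial W=N(C)/\Gamma-\lambda\,N(\tM)/\Gamma$.
\end{lemma}

\begin{proof}
The inclusion $M_\rho\to\Omega/\Gamma$ is a homotopy equivalence, and each fibre
of $U$ over $\tM$ retracts onto the normal sphere. So $U/\Gamma$ is homotopy
equivalent to the closed connected $(m-1)$-manifold $N(\tM)/\Gamma$. This gives
$W$ for some real $\lambda$. To compute $\lambda$, we integrate a closed form on
both cycles in $U$.

Choose a splitting with $F=\R e\oplus F'$ and $F'\perp e$, and write the points
of the chart as $e+u+w$, with $u\in E$ and $w\in F'$. On $\Lambda$ we have
$\|u\|\geq1$. For $\|u\|<1$, the slice $e+u+F'$ spans a negative definite
subspace of dimension $q+1$. This has two consequences. First, the slice meets
$\tM$ transversely in exactly one point. Second, a covector of $U$ based on the
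slice has non-zero restriction to $F'$. We thus have a map
\[\Theta(x,\xi)=\big(u,\text{ direction of }\xi|_{F'}\big)
\in\{\|u\|<1\}\times\Sph^{q-1},\]
defined on an open set of the cosphere bundle which contains the part of $U$ over
$\{\|u\|<1\}$. Let $\eta$ be a form of top degree $m-1$ on the target, with
integral $1$ and support in $\{\|u\|\leq r\}$ for some $r<1$. Then $\Theta^*\eta$
extends by zero to a closed form on $U$.

The support of $\Theta^*\eta$ meets that of the lift of $W$ to $U$ in a compact
set. Indeed, a point $x\in\Omega$ with $\|u\|\leq r$ satisfies
$\scal xe^2=(1+\|w\|^2-\|u\|^2)^{-1}\leq(1-r^2)^{-1}$. On the other hand, for $y$
in a compact subset of $\Omega$, we have
$-\scal{\gamma y}e=-\scal y{\gamma^{-1}e}\geq c\|\gamma^{-1}e\|_F$ with $c>0$,
and this tends to infinity with $\gamma$. By Stokes' formula,
\[\int_{N(C)}\Theta^*\eta=\lambda\int_{N(\tM)}\Theta^*\eta.\]
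Over $\{\|u\|<1\}$, the map $\Theta$ restricts to a diffeomorphism from $N(\tM)$
onto its target, so the integral on the right is $\pm1$. Now let $A$ be a smooth
convex body with positive curvature containing $\bar C$ in its interior. Each
slice with $\|u\|<1$ meets the interior of $A$, so it cuts $A$ along a body of
the same kind. Hence $\Theta$ also restricts to a diffeomorphism on $N(A)$, and
$\int_{N(A)}\Theta^*\eta=\pm1$. Letting $A$ tend to $\bar C$, we find that the
integral on the left is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GB}]
The projection $\pi_0$ sends the current $N(\tM)$ to $0$, because $2<m-1$. So
$(\pi_0)_*W$ and $C/\Gamma$ are compactly supported currents of top degree with
the same boundary, in the connected non-compact manifold $\Omega/\Gamma$. They
are therefore equal. Apply Stokes' formula to $\Phi$ on $W$, and use
\eqref{eq:Phi}, \eqref{eq:dPhi} and Lemma \ref{lem:Weyl}. For both parities of
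$m$, we get
\[\sum_{\substack{0\leq k\leq m\\ k\text{ even}}}\frac{V_k(\rho)}{|\Sph^k|}
=\lambda(g-1).\]
By Proposition \ref{prop:positive}, the term $k=0$ vanishes and the others are
non-negative. Hence $\lambda=1$.
\end{proof}

\subsection{Volume and area of the boundary}

Let $P$ be one of the cones $P_j$, and let
$P^*=\{h\mid\scal hz\leq0\text{ for all }z\in P\}$.

\begin{lemma}\label{lem:facet}
Let $x\in\Hc$ be in the interior of $P$. The function $h\mapsto-\scal xh$ attains
its minimum on $P^*\cap\Hc$, and this minimum is $\sin s$ for some
$0<s<\frac\pi2$. If $h$ is a minimiser, then $G=P\cap h^\perp$ is a facet of $P$,
and $x=\cos s\,y+\sin s\,h$ for some $y\in G\cap\Hc$.
\end{lemma}

\begin{proof}
As $x$ is interior to $P$, we have $-\scal xh\geq c\|h\|$ on $P^*$, for any norm
and some $c>0$. The point $x$ is also interior to $P^*$. So $P^*\cap\Hc$ contains
$\cos\epsilon\,x+\sin\epsilon\,w$ for $w\in\Hc\cap x^\perp$ and small
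$\epsilon>0$, and the function equals $\cos\epsilon$ there. The minimum is
therefore attained, and lies strictly between $0$ and $1$.

At a minimiser $h$, differentiate $-\scal xh/\sqrt{-\scal hh}$. We find
$\scal{x-\sin s\,h}\delta\leq0$ for every $\delta$ in the tangent cone of $P^*$
at $h$. By Farkas' lemma, $x-\sin s\,h$ belongs to $G$. Its square is
$-\cos^2s$, so it equals $\cos s\,y$ with $y\in G\cap\Hc$. In particular, $G$ is
not a vertex.

Suppose that some $w\in\Hc$ is orthogonal to $G$ and to $h$. Then $w\perp x$, and
$\cos\epsilon\,h+\sin\epsilon\,w$ lies in $P^*\cap\Hc$ for small $\epsilon$. The
function equals $\cos\epsilon\sin s$ there, which contradicts minimality. So
$G^\perp\cap h^\perp$ contains no timelike vector. If $G$ were an edge, this
space would have signature $(1,q-1)$, which is excluded since $q\geq2$. By Lemma
\ref{lem:faces} it is thus negative definite, hence zero, and $G$ is a facet.
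\end{proof}

\begin{proposition}\label{prop:area}
We have $V_m(\rho)/|\Sph^m|\leq V_{m-1}(\rho)/|\Sph^{m-1}|$.
\end{proposition}

\begin{proof}
Let $\chi\geq0$ be a smooth function with compact support in the interior of $C$,
such that $\sum_{\gamma\in\Gamma}\chi\circ\gamma\leq1$. Define a function on $U$
by
\[\psi(y,\nu)=\int_0^{\pi/2}\chi(\cos s\,y-\sin s\,\nu)\cos^{m-1}s\,ds.\]
For $j$ large, the support of $\chi$ is interior to $P_j$. Apply Lemma
\ref{lem:facet} to its points. The cones $P_j^*$ decrease and contain $\Omega$,
so the constants $c$ and $\epsilon$ of the first paragraph of that proof can be
chosen independently of $j$ and of the point. Hence $h$ stays bounded, $s$ stays
away from $\frac\pi2$, and the pairs $(y,-h)$ stay in a compact subset of $U$.
Let $\theta:U\to[0,1]$ be smooth, compactly supported and equal to $1$ on this
subset. The area formula and \eqref{eq:jacobian} give
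\[\int\chi\,\omega\leq\int_{N(P_j)}\theta\psi\,\kappa_{m-1}.\]
Letting $j\to\infty$ and using $\mu_{m-1}\geq0$, we obtain
$\int\chi\,\omega\leq2\int\psi\,d\mu_{m-1}$. By \eqref{eq:beta}, we have
$\sum_\gamma\psi\circ\gamma\leq|\Sph^m|/(2|\Sph^{m-1}|)$. Therefore
\[\int\chi\,\omega\leq\frac{|\Sph^m|}{|\Sph^{m-1}|}V_{m-1}(\rho).\]
The supremum of the left-hand side over $\chi$ is $\Vol(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Theorem \ref{thm:GB}, we have $V_k(\rho)\leq(g-1)|\Sph^k|$ for every even $k$
with $2\leq k\leq m$. If $m$ is even, take $k=m$. If $m$ is odd, take $k=m-1$ and
apply Proposition \ref{prop:area}.
\end{proof}

\section{Unboundedness in higher dimension}\label{sec:unbounded}

We prove Theorem \ref{thm:unbounded}. Fix $p\geq3$ and $q\geq1$.

\subsection{The manifold}

Let $L$ be the cocompact lattice of isometries of $\HH^p$ given by the matrices
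over $\Z[\sqrt2]$ which preserve $x_1^2+\dots+x_p^2-\sqrt2\,x_{p+1}^2$. Let $r_0$
be the reflection $x_1\mapsto-x_1$, with mirror $H_0$ and unit normal $n$. The
stabiliser of $n$ in $L$ acts cocompactly on $H_0$. Conjugating the reflection
$x_2\mapsto-x_2$ by suitable elements of this stabiliser, we obtain reflections
$r_1,\dots,r_{q-1}\in L$ whose mirrors $H_j$ are orthogonal to $H_0$ and at
positive distance from each other.

Let $\Gamma$ be a principal congruence subgroup of $L$. We take its level so deep
that $\Gamma$ is torsion-free, that no element of $\Gamma$ sends $n$ to $-n$, and
that for $1\leq i<j$ the order of $r_ir_j$ in $L/\Gamma$ exceeds the order of
every torsion element of $L$.

Consider the locally finite families of mirrors $\mathcal H_j=\Gamma H_j$. If a
mirror of $\mathcal H_i$ meets a mirror of $\mathcal H_j$, the product of their
reflections has finite order and is congruent to $r_ir_j$ modulo $\Gamma$. It
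follows that the families are disjoint, and that two distinct mirrors can meet
only if exactly one of them is in $\mathcal H_0$. They are then orthogonal,
because the square of that product is a torsion element of $\Gamma$.

\subsection{Bending}

Write $\R^{p,q+1}=\R^{p,1}\oplus\R f_0\oplus\dots\oplus\R f_{q-1}$, with $(f_j)$
an orthonormal family of timelike vectors fixed by $\Gamma$. Let $H\in\mathcal
H_j$ be co-oriented by a unit normal $n_H$. Let $B_H$ be the hyperbolic rotation
of the plane $\R n_H\oplus\R f_j$ which sends $n_H$ to
$\cosh t\,n_H+\sinh t\,f_j$, where $t=\tau$ if $j=0$ and $t=1$ otherwise.

Let $D_-$ and $D_+$ be the two components of $\HH^p\setminus\bigcup\mathcal H_0$
adjacent to $H_0$, with $n$ pointing into $D_+$. Choose a generic base point
$o\in D_-$ very close to $H_0$. If a generic path from $o$ to $\gamma o$ crosses
the mirrors $H^1,\dots,H^k$, co-oriented by the path, set
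\[\rho_\tau(\gamma)=B_{H^1}\cdots B_{H^k}\,\gamma.\]
The rotations associated with two intersecting mirrors commute, so this does not
depend on the path, and $\rho_\tau$ is a representation. It is a deformation of
the Fuchsian representation, hence convex cocompact by \cite[Corollary
1.4]{BK25}. Denote its negative sphere by $\Lambda_\tau$ and the cone that it
spans by $\cK_\tau$.

Let $\Gamma_0$ and $\Gamma_\pm$ be the stabilisers of $H_0$ and $D_\pm$. By
construction, $\rho_\tau=\rho_0$ on $\Gamma_-$ and
$\rho_\tau=B_{H_0}\rho_0B_{H_0}^{-1}$ on $\Gamma_+$. The group
$\rho_\tau(\Gamma_0)$ does not depend on $\tau$ and fixes $n$ and $f_0$. So
$\partial H_0$ corresponds to a negative sphere $\Lambda'$, independent of
$\tau$, in the space $W=\{n,f_0\}^\perp$ of signature $(p-1,q)$.

\begin{lemma}\label{lem:span}
The sphere $\Lambda'$ spans $W$.
\end{lemma}

\begin{proof}
The other mirrors cut $H_0$ along disjoint hyperplanes. Let $\Delta$ be one of
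the resulting regions. Its stabiliser in $\Gamma_0$ acts cocompactly on its
closure and, as $p\geq3$, has a limit set spanning $W_0=\R^{p,1}\cap n^\perp$. On
this stabiliser, $\rho_\tau$ is the conjugate of the inclusion by the product
$B_\Delta$ of the rotations met between $o$ and $\Delta$. So the span of
$\Lambda'$ contains $B_\Delta W_0$ for every $\Delta$. Follow a path in $H_0$
which crosses a mirror of each family $\mathcal H_j$, $j\geq1$. By induction
along this path, the first crossing of $\mathcal H_j$ shows that $f_j$ is in the
span.
\end{proof}

\begin{lemma}\label{lem:sides}
The orthogonal projection to $W^\perp$ sends the two components of
$\Lambda_\tau\setminus\Lambda'$ into the two opposite quadrants
$\{an+bf_0\mid\pm a>|b|\}$.
\end{lemma}

\begin{proof}
The $W$-component of a vector of $\Lambda_\tau\setminus\Lambda'$ has negative
product with all of $\Lambda'$. It is timelike by Lemma \ref{lem:dual}, so the
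$W^\perp$-component has positive square. Each component is thus sent into one
quadrant. Both quadrants are reached, by the first part of Lemma \ref{lem:dual}
applied to $u=\pm n$.
\end{proof}

\subsection{A long region of the convex core}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Choose elements of $\Gamma_\pm$ whose attracting fixed points are not in
$\partial H_0$. For $\tau=0$, the corresponding vectors of $\Lambda_0$ are
orthogonal to $f_0$. By Lemma \ref{lem:sides}, we can write them as $w_\pm\pm n$
with $w_\pm\in W$, after rescaling and possibly replacing $(n,f_0)$ by
$(-n,-f_0)$. For all $\tau$, the sphere $\Lambda_\tau$ then contains
\[z_-=w_--n\qquad\text{and}\qquad z_+=w_++\cosh\tau\,n+\sinh\tau\,f_0.\]
By Lemma \ref{lem:span}, the convex cone $\cK'$ spanned by $\Lambda'$ has
interior in $W$. Choose a closed ball $\mathcal B$ in this interior, so small
that the cone over $\mathcal B$ is disjoint from its other $\Gamma_0$-translates.
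For $s_0>0$ and $\tau>2s_0$, let
\[R_\tau=\{w+r(\sinh s\,n+\cosh s\,f_0)\mid
w\in\mathcal B,\ \tfrac12\leq r\leq1,\ s_0\leq s\leq\tau-s_0\}.\]
With $\alpha=r\cosh(\tau-s)/\sinh\tau$ and $\beta=r\cosh s/\sinh\tau$, the point
of $R_\tau$ with parameters $(w,r,s)$ equals
\[\alpha z_-+\beta z_++(w-\alpha w_--\beta w_+).\]
Both $\alpha$ and $\beta$ are positive and $O(e^{-s_0})$. Fix $s_0$ so large that
the last term is always in $\cK'$. Then $R_\tau$ lies in the convex cone spanned
by $\Lambda'\cup\{z_-,z_+\}$, hence in $\cK_\tau$.

The cone over $R_\tau$ is disjoint from its translates. For non-trivial
$\gamma\in\Gamma_0$, this follows from the choice of $\mathcal B$. If
$\gamma\notin\Gamma_0$, the connected set $\gamma(D_-\cup H_0\cup D_+)$ misses
$H_0$, so it lies on one side of $H_0$. By Lemma \ref{lem:sides}, the set
$\rho_\tau(\gamma)R_\tau$ then projects to a closed quadrant of $W^\perp$ which
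contains no timelike vector. But $R_\tau$ projects to timelike vectors.

Finally, the Lebesgue measure of $R_\tau$ is proportional to $\tau-2s_0$, and
$-\scal xx$ is bounded on $R_\tau$ independently of $\tau$. The radial projection
of $R_\tau$ to $\Hc$ therefore has volume at least $c(\tau-2s_0)$, with $c>0$
independent of $\tau$. It embeds in the convex core of $\rho_\tau$.
\end{proof}

\section{Finiteness in dimension at least four}\label{sec:finite}

We prove Theorem \ref{thm:diameter} and Corollary \ref{cor:Wang}. Unless stated
otherwise, the constants of this section depend only on $p$.

\subsection{A Lipschitz retraction}

Let $X$ be the symmetric space of $\OO(p,q+1)$, viewed as the set of negative
definite subspaces of dimension $q+1$. We give $T_FX=\mathrm{Hom}(F,F^\perp)$ the
Hilbert--Schmidt norm. Two points $F,F'$ of $X$ have orthonormal bases $(f_i)$
and $(\cosh\theta_i\,f_i+\sinh\theta_i\,e_i)$, where the $e_i$ with
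$\theta_i\neq0$ are orthonormal in $F^\perp$, and
$d_X(F,F')^2=\sum\theta_i^2$. In particular,
\begin{equation}\label{eq:angles}
|\scal z{z'}|\leq\cosh d_X(F,F')\qquad\text{for }z\in F\cap\Hc,\ z'\in F'\cap\Hc,
\end{equation}
and the norms $\|\cdot\|_F$ and $\|\cdot\|_{F'}$ differ by a factor at most
$e^{d_X(F,F')}$.

Let $\cG:\tM\to X$ be the Gauss map, $\cG(x)=(T_x\tM)^\perp$. Let $r:X\to\tM$
send $F$ to the unique point of $\tM\cap F$. Both maps are $\Gamma$-equivariant.

\begin{proposition}\label{prop:retract}
The map $\cG$ is $p$-Lipschitz, the map $r$ is $1$-Lipschitz, and
$r\circ\cG=\mathrm{id}$.
\end{proposition}

\begin{proof}
For a unit vector $u\in T_x\tM$, the map $d\cG(u)$ sends $x$ to $u$, and a normal
vector $\nu$ to $A_\nu u$. Its squared norm is at most $1+\|\II\|^2\leq p^2$. By
Fact \ref{fact:cc}(2) and \eqref{eq:angles},
\[\cosh d(r(F),r(F'))\leq-\scal{r(F)}{r(F')}\leq\cosh d_X(F,F').\]
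Finally $x\in\cG(x)$, so $r(\cG(x))=x$.
\end{proof}

\begin{lemma}\label{lem:bounded}
The sectional curvature of $\tM$ is bounded in absolute value by a constant, and
its injectivity radius is bounded below by a positive constant.
\end{lemma}

\begin{proof}
The first claim follows from the Gauss equation and Fact \ref{fact:cc}(3). A
unit-speed geodesic $c$ of $\tM$ satisfies $c''=c+\II(c',c')$, so
$\|c''(t)\|_{\cG(c(t))}\leq p$. For the norm associated with $\cG(c(0))$, we
deduce
\[\|c(t)-c(0)-tc'(0)\|\leq\tfrac12\,p\,e^{pt}\,t^2\qquad(t\geq0).\]
Thus the length of a geodesic loop is bounded below. With the curvature bound,
this gives the second claim.
\end{proof}

\subsection{Thin parts}\label{sub:thin}

By the Margulis lemma \cite{KW11}, there is a constant $\epsilon>0$ such that,
for each $x\in\tM$, the elements of $\Gamma$ moving $x$ by less than $\epsilon$
generate a virtually nilpotent group. As $\Gamma$ is torsion-free and hyperbolic,
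this group is cyclic. Recall that the maximal cyclic subgroups of $\Gamma$ are
equal to their normalisers, and that two distinct ones intersect trivially.

To prove Theorem \ref{thm:diameter}, we may pass to a double cover and assume
that $M_\rho$ is oriented. Fix a maximal cyclic subgroup $Z$ of $\Gamma$. On the
oriented $p$-manifold $Y=\tM/Z$, which is homotopy equivalent to a circle,
consider the $2$-Lipschitz function
\[\ell(y)=\min_{\gamma\in Z\setminus\{1\}}d(\tilde y,\gamma\tilde y).\]
The translates of the preimage of $\{\ell<\epsilon\}$ by the elements of
$\Gamma/Z$ are disjoint and form a locally finite family. So $\{\ell<\epsilon\}$
embeds in $M_\rho$, and $\{\ell\leq t\}$ is compact for $t<\epsilon$.

\begin{lemma}\label{lem:circle}
Suppose that $\{\ell\leq t\}$ is non-empty. Its inclusion into $\{\ell<2pt\}$
factors through a manifold $T$ for which the composite map $T\to Y$ is a homotopy
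equivalence.
\end{lemma}

\begin{proof}
Let $\gamma$ generate $Z$, and let $\lambda=\inf_Fd_X(F,\gamma F)$. We have
$\lambda>0$, because $r$ is Lipschitz and $M_\rho$ is compact. For $k\geq1$, the
set
\[T_k=\{F\in X\mid d_X(F,\gamma^kF)<2pt\}\]
is open, convex and $Z$-invariant, since $X$ is non-positively curved. The
translation length of $\gamma^k$ is $k\lambda$, so $T_k$ is non-empty exactly
when $k\lambda<2pt$. A point $F$ with $d_X(F,\gamma F)$ close enough to $\lambda$
belongs to all these finitely many sets. Their union is therefore star-shaped.
Let $T$ be its quotient by $Z$. By Proposition \ref{prop:retract}, $\cG$ maps
$\{\ell\leq t\}$ into $T$, and $r$ maps $T$ into $\{\ell<2pt\}$. The map $T\to Y$
is induced by a $Z$-equivariant map between contractible manifolds.
\end{proof}

Set $a=\epsilon/(32p^2)$, and suppose that $\{\ell\leq a\}$ is non-empty. Define
two nested shells
\[A_0=\{2pa<\ell<8pa\}\ \subset\ A_1=\{a<\ell<16p^2a\}.\]
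The following lemma is the only place where $p\geq4$, rather than $p\geq3$, is
needed. Homology has rational coefficients unless stated otherwise.

\begin{lemma}\label{lem:shell}
A $1$-cycle of $A_0$ which is a boundary in $Y$ is a boundary in $A_1$.
\end{lemma}

\begin{proof}
Let $O=\{\ell<16p^2a\}$, $K_1=\{\ell\leq a\}$ and $K_2=\{\ell\leq2pa\}$. By Lemma
\ref{lem:circle} with $t=8pa$, the cycle bounds a chain in $O$. This chain
defines a class in $H_2(O,O\setminus K_2)$. By Alexander duality, the map
\[H_2(O,O\setminus K_2)\to H_2(O,O\setminus K_1)\]
is identified with the restriction
$\check H^{p-2}(K_2)\to\check H^{p-2}(K_1)$ in \v Cech cohomology. By Lemma
\ref{lem:circle} with $t=a$, this restriction factors through
$H^{p-2}(\Sph^1)=0$. Applying the boundary map, we see that the cycle is zero in
$H_1(O\setminus K_1)=H_1(A_1)$.
\end{proof}

\subsection{Depth of a thin part}

\begin{proposition}\label{prop:depth}
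If $\Vol(M_\rho)\leq v$, then each point of $\{\ell\leq a\}$ is within distance
$R(p,v)$ of $A_0$.
\end{proposition}

\begin{proof}
Choose a compact smooth submanifold $P\subset Y$ of codimension $0$ which
contains $\{\ell\leq3pa\}$ in its interior and is contained in $\{\ell<7pa\}$.
Let $\Sigma$ be a component of $\partial P$. We shall show that $\Sigma$ is
null-homologous in its $R(p,v)$-neighbourhood.

\emph{Step 1: a nerve of bounded size.}
By Lemma \ref{lem:bounded}, there is a constant $0<\delta<a/4$ such that the
balls of radius $\delta$ centred in $A_1$ are strongly convex, and those of
radius $\delta/2$ have volume bounded below. These balls lie in
$\{\ell<\epsilon\}$, which has volume at most $v$. So a maximal
$\delta$-separated subset $\{y_i\}$ of $A_1$ has at most $N=N(p,v)$ points. The
balls $B_i=B(y_i,\delta)$ cover $A_1$. Let $\cN$ be their nerve, and let
$\cN_0\subset\cN$ be the nerve of those which meet $\Sigma$. The complex $\cN_0$
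is connected, and the union of its balls lies in $A_0$. By the nerve theorem, the
inclusion $\cN_0\subset\cN$ is homotopy equivalent to the inclusion of the
corresponding unions.

\emph{Step 2: the nerve determines the holonomy.}
Let $k:H_1(\cN_0;\Z)\to H_1(Y;\Z)=Z$ be the natural map. By Lemma
\ref{lem:shell}, a class is in the kernel of $k$ if, and only if, it vanishes in
$H_1(\cN;\Q)$.

Suppose first that $k\neq0$, and let $\sigma$ generate its image. The surjection
$\bar k:H_1(\cN_0;\Z)\to\Z$ defined by $k=\sigma^{\bar k}$ is then determined up
to sign by the pair $(\cN,\cN_0)$. There are only finitely many such pairs with
at most $N$ vertices. Hence there is $N'=N'(p,v)$ with the following properties.
The function $|\bar k|$ is at most $N'$ on the cycles obtained by adding one edge
to a spanning tree of $\cN_0$. Moreover, each vertex is on a closed path of at
most $N'$ edges with $\bar k=1$.

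Lift the balls of $\cN_0$ to balls $\widetilde B_i=B(\tilde y_i,\delta)$ of
$\tM$, following a spanning tree from a vertex $y_1$. We then have
\[d(\tilde y_i,\tilde y_1)\leq2\delta N,\qquad
d(\tilde y_1,\sigma\tilde y_1)\leq2\delta N',\]
and $|j-j'|\leq N'$ whenever $\sigma^j\widetilde B_i$ meets
$\sigma^{j'}\widetilde B_{i'}$. The balls $\sigma^j\widetilde B_i$, $j\in\Z$,
cover a lift $\widetilde\Sigma$ of $\Sigma$ such that
$\widetilde\Sigma/\langle\sigma\rangle=\Sigma$.

\emph{Step 3: a short homotopy to a circle.}
Lift a partition of unity on $\Sigma$ subordinate to the $B_i$. This gives
functions $\varphi_{i,j}$ on $\widetilde\Sigma$ supported in
$\sigma^j\widetilde B_i$. The function $f=\sum_{i,j}j\,\varphi_{i,j}$ satisfies
$f\circ\sigma=f+1$, and $|f-j|\leq N'$ on $\sigma^j\widetilde B_i$. Let
$c:\R\to\tM$ be a $\sigma$-equivariant path with $c(j)=\sigma^j\tilde y_1$, which
is a minimising geodesic on each interval $[j,j+1]$. For all
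$y\in\widetilde\Sigma$,
\[d\big(y,c(f(y))\big)\leq\delta+2\delta N+2\delta N'^2=:R'.\]
Join $\cG(y)$ to $\cG(c(f(y)))$ by the geodesic of $X$, and apply $r$. By
Proposition \ref{prop:retract}, we obtain an equivariant homotopy which moves
points by at most $R=pR'$. In $Y$, it joins the inclusion of $\Sigma$ to a map
which factors through $\R/\Z$. As $p-1\geq2$, the cycle $\Sigma$ is
null-homologous in its closed $R$-neighbourhood.

If $k=0$, then $\Sigma$ lifts to $\tM$, within distance $\delta+2\delta N$ of
$\tilde y_1$. The same homotopy with $c$ constant gives the same conclusion.

\emph{Step 4: conclusion.}
Suppose that a point $y$ of $\{\ell\leq a\}$ is at distance more than $R$ from
$\partial P$. By Step 3, $\partial P$ is zero in $H_{p-1}(Y\setminus\{y\})$. But
$y$ is interior to $P$, so $P$ generates $H_p(Y,Y\setminus\{y\})$. The boundary
map from this group to $H_{p-1}(Y\setminus\{y\})$ is injective, because
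$H_p(Y)=0$. This is a contradiction, and $\partial P\subset A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diameter}]
Call a point of $\tM$ or $M_\rho$ \emph{thick} if every non-trivial element of
$\Gamma$ moves it, or its lifts, by more than $a$. A point which is not thick
belongs to $\{\ell\leq a\}$ for some $Z$. The points of the corresponding shell
$A_0$ are thick, since all the elements moving them by less than $\epsilon$
belong to $Z$. By Proposition \ref{prop:depth}, every point of $M_\rho$ is thus
within distance $R(p,v)$ of a thick point. By Lemma \ref{lem:bounded} and the
volume bound, the thick points are covered by a number of balls of radius
$\delta$ which is bounded in terms of $p$ and $v$. So the connected manifold
$M_\rho$ is covered by a bounded number of balls of radius $R+\delta$, and its
diameter is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Wang}]
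By Fact \ref{fact:cc}(4) and Theorem \ref{thm:diameter}, the diameter of $M_\rho$
is at most some $D$ depending only on $p$, $q$ and $v$. The rest follows the
lines of \cite[Theorems 5 and 6]{MV26}.

There is a thick point $x\in\tM$. Otherwise, the preimages of the sets
$\{\ell<\epsilon\}$ would partition $\tM$ into open sets, so there would be only
one of them and $\Gamma$ would be cyclic. Hence $\Vol(M_\rho)$ is bounded below.
With Lemma \ref{lem:bounded}, Cheeger's finiteness theorem \cite{Pet84} leaves
finitely many diffeomorphism classes for $M_\rho$, hence finitely many groups.
For $p\geq5$, two closed aspherical $p$-manifolds with the same hyperbolic
fundamental group are homeomorphic \cite{BL12}. This proves (1).

Let $S$ be the set of elements of $\Gamma$ which move $x$ by less than $2D+2$.
Its cardinality is bounded, by volume comparison, because $x$ is thick. It
generates $\Gamma$, with a presentation whose relations have length at most $3$
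\cite[Theorem I.8.10]{BH99}. So, up to automorphisms of $\Gamma$, there are
finitely many possibilities for $S$. Conjugate $\rho$ so that $\cG(x)$ is a fixed
base point of $X$. By Proposition \ref{prop:retract}, $\rho(S)$ then lies in a
fixed compact subset of $\OO(p,q+1)$. The convex cocompact representations of
$\Gamma$ form a closed set \cite[Theorem 1.3]{BK25}, which proves (2).
\end{proof}

\end{document}
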